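# Optimal control of random PDEs in nearly linear time, uniformly in the regularization parameter

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider convex optimal control problems (OCPs) for a linear PDE with random coefficients, discretized by a quadrature formula and on a mesh of size $h$. The complexity bounds of the conjugate gradient method, of SAGA and of accelerated stochastic methods grow like powers of $1/\beta$, where $\beta$ is the regularization parameter. We construct multilevel methods that remove this dependence, wherever the control acts and wherever the state is observed. For quadratic elliptic problems with $\beta\ge h^4$, halving the error costs a bounded number of gradient evaluations in three dimensions, and $O(\log^2 h^{-1})$ in two. For problems with box constraints and an $L^1$ control cost, we prove global linear convergence at nearly the same cost for $\beta\ge h^2$. Consequently, even for $\beta=0$, the constrained problem can be solved to discretization accuracy with the work of one evaluation of its objective, up to logarithmic factors.

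## 1. Introduction

In this paper we study the cost of controlling a linear PDE with random data,

$$A_\omega y_\omega(u)=g_\omega+B_\omega u, \tag{1.1}$$

by a deterministic control $u$. The model objective is

$$J(u)=\tfrac12\,\mathbb E\|Q_\omega y_\omega(u)-y_d\|^2+R(u)+\tfrac\beta2\|u\|^2. \tag{1.2}$$

The operators $B_\omega$ and $Q_\omega$ may confine the control and the observation to parts of the domain. The term $R$ is either zero or a pointwise convex functional, such as a box constraint with an $L^1$ cost.

Suppose that the expectation is replaced by an $n$-point quadrature formula, and that one PDE solve on a mesh of size $h$ in dimension $d$ costs $O(h^{-d\gamma})$, with $\gamma=1$ for an optimal solver. One gradient of the tracking term then costs $O(nh^{-d\gamma})$. We ask how much more it costs to find the optimal control.

Martin and Nobile [16] addressed this question for $R=0$. They showed that, for fixed $\beta$, SAGA with importance sampling has the same asymptotic complexity as the conjugate gradient (CG) method. However, $\beta$ is usually small, and it equals $10^{-4}$ in their experiments. The number of PDE solves that halves the error is $O(n+\beta^{-2})$ in their analysis and $O(n\beta^{-1/2})$ for CG. For equal weights it is $O(n+\beta^{-1})$ in the original analysis of SAGA [9], and $O(n+\sqrt{n/\beta})$ for accelerated methods [1, 24]. The term $\sqrt{n/\beta}$ is unavoidable for general finite sums accessed as black boxes [26]. Later work has reduced the cost of the expectation through multilevel quadrature [19] and least-squares control variates [17], again for fixed $\beta$.

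Bounds independent of $\beta$ are known for problems with special structure. The preconditioners of [20, 23] treat one deterministic PDE that is controlled and observed on the whole domain, without inequality constraints. Limited observation with fully distributed control is treated in [15], using $H^2$-conforming states. Preconditioners and multigrid methods for random PDEs are studied in [8, 18]. The multilevel method of [10] applies to general smoothing operators, but its coarsest mesh must be refined as $\beta\to0$. With inequality constraints, the usual approach is to precondition the linear systems of a Newton-type method [12, 14, 22], which does not by itself bound the number of Newton steps.

We prove that no such structure is needed. Assume that the discrete control-to-observation map approximates the exact one with order $h^p$ in operator norm. Our results are the following.

* **Quadratic problems** (Theorem 4.3). If $\beta\ge h^{2p}$ and $p<d\gamma$, the error is halved with work $O(nh^{-d\gamma})$. In the borderline case $p=d\gamma=2$, the work is larger by a factor $\log^2 h^{-1}$.
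* **Pointwise convex problems** (Theorem 4.9). For piecewise constant controls and observations, with $\beta\ge h^{2p}$ and $p<d$, the duality gap is halved with work $O(nh^{-d\gamma})$ up to two logarithms. This holds from every feasible starting point and needs no assumption on the active set.
* **The original OCP** (Corollary 4.10). For the box-constrained diffusion problem, an admissible control with $J(u)-\min J\le tol$ is found with work $tol^{-d\gamma/2}$ up to logarithms. The bound is uniform in $\beta\in[0,1]$, so it includes bang-bang problems.

The threshold $\beta=h^{2p}$ is the point where the regularization term has the order of the squared discretization error. Below it, our bounds grow essentially like $h^p/\sqrt\beta$. As far as we know, these results are new even for a deterministic PDE.

Like SAGA, our methods keep an expensive part of the gradient in memory and refresh it only occasionally. Here that part is the difference between the operators on two meshes. Its norm is small, so a weak proximal term suffices to keep it frozen. The proximal term also raises the regularization, which allows the remaining problem to be passed to a coarser mesh. About $\beta^{-1/2}$ iterations are still performed, but almost all of them take place on coarse meshes. With constraints, the main difficulty is that even one projection onto the admissible set touches every cell of the finest mesh. We therefore coarsen the nonsmooth term too, keeping logarithmically many numbers per cell.

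Several ingredients come from earlier work. The memory update is Tseng's correction [25], used as in gradient sliding [13] and its recursive form [5]. Balancing the number of recursive calls against the coarsening rate goes back to algebraic multilevel iterations [2]. Compressing univariate convex functions inside a recursive solver is an idea of Chen, Peng and Wang [7], who used it for flow diffusion on graphs. We need a version that controls the duality gap of a saddle point problem.

Section 2 describes the general OCP and its discretization, and Section 3 verifies our assumptions for a diffusion equation. Section 4 presents the methods and analyzes their convergence and complexity. Section 5 discusses their limitations.

## 2. General PDE-constrained convex OCP

### The state problem

Let $U$ and $H$ be the real Hilbert spaces of controls and observations. We assume that (1.1) is well posed and write

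$$Q_\omega y_\omega(u)-y_d=K_\omega u-\bar y_\omega,\qquad K_\omega=Q_\omega A_\omega^{-1}B_\omega,\qquad \bar y_\omega=y_d-Q_\omega A_\omega^{-1}g_\omega .$$

Neither symmetry nor coercivity of $A_\omega$ is used in the general theory.

### The optimal control problem

A convex function $\psi:\mathbb R\to\mathbb R\cup\{+\infty\}$ is *piecewise linear-quadratic* (PLQ) with $m$ pieces if its domain is a nonempty union of $m$ closed intervals, on each of which $\psi$ is a polynomial of degree at most two. Such a function has a subgradient at every point of its domain, and the graph of $\partial\psi$ is a polygonal line. Its conjugate $\psi^*$ is PLQ [21]. It has $O(m)$ pieces and is computed in $O(m)$ operations by reflecting that line.

We minimize

$$J(u)=\mathbb E\,F(K_\omega u-\bar y_\omega)+R(u)+\tfrac\beta2\|u\|^2 \tag{2.1}$$

in two cases.

* In the *quadratic case*, $F=\frac12\|\cdot\|^2$ and $R=0$.
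* In the *pointwise case*, $U=L^2(D_c)$, $H=L^2(D_o)$, $F(y)=\int_{D_o}f(y)$ and $R(u)=\int_{D_c}\rho(u)$. The functions $f$ and $\rho$ are nonnegative and PLQ with at most $m_0$ pieces. Moreover $\rho(0)=0$, and $f$ has a $1$-Lipschitz derivative on $\mathbb R$.

For example, $\rho(t)$ may equal $\alpha|t|$ on an interval containing $0$ and $+\infty$ outside it.

### Discretization in probability

We use nodes $\omega_1,\dots,\omega_n$ and positive weights $\zeta_j$ with sum one. The space $H^n$ carries the norm $\|y\|^2=\sum_j\zeta_j\|y_j\|^2$.

### Space discretization

Let $U_0\subset\dots\subset U_L\subset U$ and $H_0\subset\dots\subset H_L\subset H$ be finite dimensional, and put $h=2^{-L}$. On level $\ell$, a linear map $K_\ell:U_\ell\to H_\ell^n$ approximates $u\mapsto(K_{\omega_j}u)_j$. We extend it by zero on $U_\ell^\perp$. Work is counted in exact real operations, including comparisons and square roots.

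**Assumption 1.** There are $c_1,c_2,p>0$ and $d,\gamma\ge1$ such that, for $0\le k\le\ell\le L$:

1. $\|K_\ell\|\le c_1$ and $\|K_\ell-K_k\|\le\delta_k:=c_12^{-pk}$;
2. $\dim U_\ell+\dim H_\ell\le c_22^{d\ell}$;
3. applying $K_\ell$ or $K_\ell^*$, or an embedding or orthogonal projection between levels $\ell-1$ and $\ell$, costs at most $c_2n2^{d\gamma\ell}$.

For $k<0$ we set $U_k=\{0\}$, $H_k=\{0\}$ and $K_k=0$. The bound $\|K_\ell-K_k\|\le\delta_k$ then holds for all integers $k\le\ell$. In the pointwise case we also need the following.

**Assumption 2.** The spaces $U_\ell$ and $H_\ell$ consist of the piecewise constant functions on nested partitions of $D_c$ and $D_o$. Each cell is divided into at most $c_2$ cells on the next level.

### The fully discrete OCP

Let $\bar y_j\in H_L$ approximate $\bar y_{\omega_j}$, and let $0<\beta\le1$. The discrete optimal control $\widehat u$ minimizes

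$$\widehat J(u)=\Phi(K_Lu)+\Theta(u),\qquad \Phi(y)=\sum_j\zeta_jF(y_j-\bar y_j),\qquad \Theta(u)=R(u)+\tfrac\beta2\|u\|^2 \tag{2.2}$$

over $U_L$. Constants hidden in $\lesssim$ and $O(\cdot)$ never depend on $\beta$, $h$, $n$ or the weights.

### Optimality system and duality gap

Let $Z$ be a finite dimensional Hilbert space, $\mathcal K$ a skew-symmetric operator on $Z$, and $\Psi$ a proper, closed, $\mu$-strongly convex function. For $z\in\operatorname{dom}\Psi$, the *gap* of the pair $(\Psi,\mathcal K)$ is defined by

$$\mathcal G(z,w)=\Psi(z)-\Psi(w)-\langle\mathcal Kz,w\rangle,\qquad \mathcal G(z)=\sup_w\mathcal G(z,w)=\Psi(z)+\Psi^*(-\mathcal Kz). \tag{2.3}$$

**Lemma 2.1.** *There is a unique $z^*$ with $-\mathcal Kz^*\in\partial\Psi(z^*)$. The supremum in (2.3) is attained at a point $w_z$, and*

$$\tfrac\mu2\|z-z^*\|^2\le\mathcal G(z,z^*)\le\mathcal G(z),\qquad \tfrac\mu2\|z-w_z\|^2\le\mathcal G(z).$$

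*Proof.* The operator $\mathcal K+\partial\Psi$ is maximal monotone and strongly monotone, so it has a unique zero. By skew-symmetry, $\mathcal G(z,z^*)=\Psi(z)-\Psi(z^*)+\langle\mathcal Kz^*,z-z^*\rangle$, which gives the first bound. The function $\mathcal G(z,\cdot)$ is $\mu$-strongly concave and vanishes at $z$, which gives the second. ∎

To put (2.2) in this form, let $Z_\ell=U_\ell\times H_\ell^n$, with orthogonal projection $\Pi_\ell$, and set

$$\mathcal K_\ell(u,v)=(K_\ell^*v,-K_\ell u),\qquad \widehat\Psi(u,v)=\beta^{-1/2}\big(\Theta(u)+\Phi^*(\sqrt\beta\,v)\big).$$

The operators $\mathcal K_\ell$ are skew-symmetric and satisfy $\|\mathcal K_\ell-\mathcal K_k\|\le\delta_k$. Since $\nabla\Phi$ is $1$-Lipschitz, $\widehat\Psi$ is $\sqrt\beta$-strongly convex on $Z_L$. With $q=\sqrt\beta\,v$, the gap of $(\widehat\Psi,\mathcal K_L)$ satisfies

$$\sqrt\beta\,\mathcal G(u,v)=\widehat J(u)+\Phi^*(q)+\Theta^*(-K_L^*q)\ \ge\ \widehat J(u)-\widehat J(\widehat u) \tag{2.4}$$

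by weak duality. As $\Phi$ and $\Theta$ are nonnegative, we also have $\sqrt\beta\,\mathcal G(0)\le\widehat J(0)$.

## 3. Diffusion equation with random coefficients

Let $D\subset\mathbb R^d$, $d\in\{2,3\}$, be a bounded convex polytope, and consider

$$-\operatorname{div}\big(a(x,\omega)\nabla y\big)=g+1_{D_c}u\ \text{ in }D,\qquad y=0\ \text{ on }\partial D. \tag{3.1}$$

The state is observed on $D_o$, and $F=\frac12\|\cdot\|^2_{L^2(D_o)}$. As in [16], we assume that $a\ge a_{\min}>0$ and that $a$ and $\nabla a$ are bounded, uniformly in $\omega$. We take $g\in L^2(D)$ and $y_d\in H^1(D)$.

### 3.1. Finite element approximation

We use nested, shape regular and quasi-uniform simplicial meshes of size proportional to $2^{-\ell}$. The sets $D_c$ and $D_o$ are arbitrary unions of elements of the coarsest mesh, and they may be disjoint.

Let $S_\omega$ be the solution operator of the Dirichlet problem, and $S_{\omega,\ell}$ its approximation by continuous linear elements. Elliptic regularity [11] and the Aubin–Nitsche estimate [6] give, uniformly in $\omega$,

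$$\|S_\omega\|_{L^2\to H^2}\lesssim1,\qquad \|S_\omega-S_{\omega,\ell}\|_{L^2\to L^2}\lesssim4^{-\ell}. \tag{3.2}$$

Writing $\Pi_\ell$ also for the projections onto $U_\ell$ and $H_\ell$, we set

$$(K_\ell u)_j=\Pi_\ell\big[(S_{\omega_j,\ell}1_{D_c}\Pi_\ell u)|_{D_o}\big],\qquad \bar y_j=\Pi_L\big[(y_d-S_{\omega_j,L}\,g)|_{D_o}\big].$$

We adopt the work model of [16], in which a solve on level $\ell$ costs $O(2^{d\gamma\ell})$. There are two natural choices of $U_\ell$ and $H_\ell$.

* For discontinuous piecewise linear functions, the projections in $K_\ell$ have no effect. Assumption 1 holds with $p=2$ by (3.2).
* For piecewise constants, the Poincaré inequality and the symmetry of $S_\omega$ give $\|(I-\Pi_\ell)K_\omega\|+\|K_\omega(I-\Pi_\ell)\|\lesssim2^{-\ell}$. Assumptions 1 and 2 hold with $p=1$.

Piecewise constants nevertheless give second order accuracy in the objective, even for bang-bang controls.

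**Lemma 3.1.** *Let $\operatorname{dom}\rho$ be bounded, let $0\le\beta\le1$, and let $u^*$ minimize $J$. If $U_L$ is the space of piecewise constants, then $J(\Pi_Lu^*)-J(u^*)\lesssim h^2$.*

*Proof.* The gradient of the tracking term at $u^*$ is the restriction to $D_c$ of the mean adjoint state

$$P=\mathbb E\big[S_\omega1_{D_o}(K_\omega u^*-\bar y_\omega)\big],$$

and $\|P\|_{H^2(D)}\lesssim1$ by (3.2). Put $\rho_\beta(t)=\rho(t)+\beta t^2/2$. By Jensen's inequality, projection does not increase $\int\rho_\beta(u^*)$. Hence

$$J(\Pi_Lu^*)-J(u^*)\le\langle P,\Pi_Lu^*-u^*\rangle+\tfrac12\mathbb E\|K_\omega(I-\Pi_L)u^*\|^2,$$

and the last term is $O(h^2)$.

Optimality gives $-P\in\partial\rho_\beta(u^*)$ almost everywhere in $D_c$. Extend $P$ boundedly to $H^2(\mathbb R^d)$, with support in a fixed ball. Outside $D_c$, define $u^*=\min\partial\rho_\beta^*(-P)$, which takes values in $\operatorname{dom}\rho$. By monotonicity of the subdifferential,

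$$\Xi(x,x'):=-\big(P(x)-P(x')\big)\big(u^*(x)-u^*(x')\big)\ge0$$

almost everywhere. Summing over the cells $c$ of $D_c$ and using this sign, we obtain

$$\langle P,\Pi_Lu^*-u^*\rangle=\sum_c\frac1{2|c|}\int_c\!\int_c\Xi\ \lesssim\ h^{-d}\int_{|s|\le Ch}\int_{\mathbb R^d}\Xi(x,x+s)\,dx\,ds .$$

The inner integral equals $\int u^*(x)\big(P(x+s)-2P(x)+P(x-s)\big)\,dx$. This is at most $|s|^2\|u^*\|_{L^\infty}\|\nabla^2P\|_{L^1}\lesssim h^2$. ∎

### 3.2. Quadrature on tensorized Gauss–Legendre points

Let $\omega$ be uniform on $[-1,1]^M$, and suppose that $\omega\mapsto a(\cdot,\omega)\in L^\infty(D)$ extends holomorphically to a complex neighborhood of this cube. On a smaller neighborhood we have $\operatorname{Re}a\ge a_{\min}/2$. There the function $\omega\mapsto\int_{D_o}(K_\omega u-\bar y_\omega)^2$ is holomorphic and bounded, uniformly for $u$ in a bounded set. By the standard estimate for analytic functions [3], the tensorized Gauss–Legendre formula with $n^{1/M}$ nodes per variable integrates it with error at most

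$$\theta(n)=Ce^{-c\,n^{1/M}}. \tag{3.3}$$

**Lemma 3.2.** *Let $\operatorname{dom}\rho$ be bounded, let $0\le\beta\le1$, and use piecewise constant spaces. Define $\widehat J$ by (2.2) with $\max\{\beta,h^2\}$ in place of $\beta$. Then $|J(u)-\widehat J(u)|\lesssim h^2+\theta(n)$ for every $u\in U_L$ with $R(u)<\infty$.*

*Proof.* The quadrature contributes $\theta(n)$, and the change of $\beta$ contributes $O(h^2)$. At the node $\omega_j$, the exact misfit $e_j=K_{\omega_j}u-\bar y_{\omega_j}$ is bounded in $H^1$. Therefore $\|e_j\|^2-\|\Pi_Le_j\|^2=\|e_j-\Pi_Le_j\|^2\lesssim h^2$. By (3.2), $\Pi_Le_j$ differs from $(K_Lu)_j-\bar y_j$ by $O(h^2)$ in $L^2$. ∎

## 4. Multilevel methods with memory for PDE-constrained OCPs

Fix an integer $r\ge1$, to be chosen below. The methods pass from level $\ell$ to level $\ell'=\ell-r$. We write

$$E_\ell=\mathcal K_\ell-\mathcal K_{\ell'},\qquad \lambda_\ell=\delta_{\ell'},$$

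so that $E_\ell$ is skew-symmetric and $\|E_\ell\|\le\lambda_\ell$. Both methods replace $E_\ell z$ by $E_\ell\phi+\lambda_\ell(z-\phi)$, where $\phi$ is a stored vector. The next lemma accounts for the resulting error.

**Lemma 4.1.** *Let $\|E\|\le\lambda$ and $\phi^+=z-\lambda^{-1}E(z-\phi)$. Then, for all $w$,*

$$\langle(\lambda-E)(\phi-z),z-w\rangle\le\tfrac\lambda2\big(\|\phi-w\|^2-\|\phi^+-w\|^2\big).$$

*Proof.* We have $(\lambda-E)(\phi-z)=\lambda(\phi-\phi^+)$ and

$$2\langle\phi-\phi^+,z-w\rangle=\|\phi-w\|^2-\|\phi^+-w\|^2+\|\phi^+-z\|^2-\|\phi-z\|^2 .$$

Finally, $\|\phi^+-z\|\le\|\phi-z\|$. ∎

### 4.1. Convergence and complexity analysis in the quadratic case

Here the optimality system is linear:

$$(\sqrt\beta+\mathcal K_L)z^*=b_*:=(0,-\bar y),\qquad z^*=(\widehat u,\widehat q/\sqrt\beta),\qquad \widehat q=K_L\widehat u-\bar y, \tag{4.1}$$

where $\bar y=(\bar y_j)_j$. Fix an integer $\nu\ge1$. Each level keeps a vector $\phi_\ell\in Z_\ell$, which persists from one call to the next.

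**Algorithm 1.** $\mathrm{Cycle}(\ell,\sigma,b)$, for $\sigma>0$ and $b\in Z_\ell$.

1. If $\ell<0$, return $0$.
2. Set $\sigma'=\sigma+\lambda_\ell$ and $b'=b+(\lambda_\ell-E_\ell)\phi_\ell$.
3. Call $\mathrm{Cycle}(\ell',\sigma',\Pi_{\ell'}b')$ $\nu$ times in succession, and let $\bar z$ be the mean of the outputs.
4. Set $z=\bar z+(b'-\Pi_{\ell'}b')/\sigma'$.
5. Overwrite $\phi_\ell$ with $z-\lambda_\ell^{-1}E_\ell(z-\phi_\ell)$, and return $z$.

Define $V_\ell=0$ for $\ell<0$, and otherwise

$$V_\ell(w)=\tfrac{\lambda_\ell}2\|\phi_\ell-w\|^2+\tfrac1\nu V_{\ell'}(\Pi_{\ell'}w),\qquad w\in Z_\ell .$$

**Lemma 4.2.** *Let $z$ be the output of $\mathrm{Cycle}(\ell,\sigma,b)$, and let $V_\ell$ and $V_\ell^+$ refer to the memory before and after the call. Then*

$$\langle(\sigma+\mathcal K_\ell)z-b,\,z-w\rangle\le V_\ell(w)-V_\ell^+(w)\qquad\text{for all }w\in Z_\ell. \tag{4.2}$$

*Proof.* We use induction on $\ell$, the case $\ell<0$ being trivial. By skew-symmetry, the left side of (4.2) is convex in $z$. Averaging the inequalities for the $\nu$ inner calls therefore gives

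$$\langle(\sigma'+\mathcal K_{\ell'})\bar z-\Pi_{\ell'}b',\,\bar z-\Pi_{\ell'}w\rangle\le\tfrac1\nu\big(V_{\ell'}-V_{\ell'}^+\big)(\Pi_{\ell'}w).$$

By step 4, the first vector in this inner product equals $(\sigma'+\mathcal K_{\ell'})z-b'$. It lies in $Z_{\ell'}$, so the second vector can be replaced by $z-w$. By step 2,

$$(\sigma+\mathcal K_\ell)z-b=\big[(\sigma'+\mathcal K_{\ell'})z-b'\big]+(\lambda_\ell-E_\ell)(\phi_\ell-z).$$

Lemma 4.1 bounds the contribution of the last term. ∎

**Theorem 4.3.** *Consider the quadratic case under Assumption 1, and let $0<\varepsilon\le\frac12$. If $p<d\gamma$, a restarted version of Algorithm 1 computes $(u,q)$ with*

$$\tfrac\beta2\|u-\widehat u\|^2+\tfrac12\|q-\widehat q\|^2\le\varepsilon\,\widehat J(\widehat u)$$

*using the work*

$$W\lesssim\Big(1+\frac{h^p}{\sqrt\beta}\Big)\,n\,h^{-d\gamma}\log\frac1\varepsilon .$$

*If $p=d\gamma$ is an integer, the same holds with the additional factor $(L+1)^2$.*

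*Proof.* Given $z_0\in Z_L$, set $\phi_\ell=\Pi_\ell z_0$ on all levels. Then

$$V_L(z^*)\le\tfrac12\lambda_L\Sigma_1\|z_0-z^*\|^2,\qquad \Sigma_1=\sum_{0\le i\le L/r}(2^{pr}/\nu)^i .$$

Call $\mathrm{Cycle}(L,\sqrt\beta,b_*)$ exactly $T=\lceil2\lambda_L\Sigma_1/\sqrt\beta\,\rceil$ times, and let $\bar z$ be the mean of the outputs. By (4.1), (4.2) and convexity,

$$\sqrt\beta\,\|\bar z-z^*\|^2=\langle(\sqrt\beta+\mathcal K_L)\bar z-b_*,\bar z-z^*\rangle\le\frac{V_L(z^*)}{T}\le\frac{\sqrt\beta}4\,\|z_0-z^*\|^2 .$$

We start from $z_0=0$ and repeat this procedure, each time with $\bar z$ as the new $z_0$. Since $\frac\beta2\|z^*\|^2=\widehat J(\widehat u)$, the required accuracy is reached after $\lceil\log_4\varepsilon^{-1}\rceil$ repetitions.

One cycle visits level $L-ir$ exactly $\nu^i$ times. Its cost is $O(nh^{-d\gamma}\Sigma_2)$, where $\Sigma_2=\sum_{0\le i\le L/r}(\nu/2^{d\gamma r})^i$. If $p<d\gamma$, choose $r$ and $\nu$ with $2^{pr}<\nu<2^{d\gamma r}$, so that $\Sigma_1$ and $\Sigma_2$ are bounded. If $p=d\gamma$ is an integer, choose $r=1$ and $\nu=2^p$, so that both sums equal $L+1$. ∎

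For problem (3.1) with $p=2$ and $\gamma=1$, one can take $r=1$, with $\nu=6$ in three dimensions and $\nu=4$ in two.

### 4.2. Convergence analysis in the pointwise case

Under Assumption 2, the normalized indicator functions of the cells form an orthonormal basis of $Z_\ell$, with one copy of each observation cell for each node. We call $\Psi$ *separable* on $Z_\ell$ if it is a sum of PLQ functions $\psi_i$ of the individual coordinates in this basis. The function $\widehat\Psi$ is separable on $Z_L$, with $O(m_0)$ pieces per coordinate.

We first show that a problem can be reduced to a short sequence of problems with the coarser operator. The relative accuracy required of these depends only on the ratio $\kappa$ below.

**Lemma 4.4.** *Let $\Psi$ be $\mu$-strongly convex, and let $\mathcal K=\mathcal K'+E$ with both terms skew-symmetric. Let $\|E\|\le\lambda$, $\kappa=\lambda/\mu\ge1$ and $T=\lceil108\kappa\rceil$. Starting from $\phi_0=z_0\in\operatorname{dom}\Psi$, define for $k=1,\dots,T$*

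$$\Psi_k(z)=\Psi(z)+\langle E\phi_{k-1},z\rangle+\tfrac\lambda2\|z-\phi_{k-1}\|^2,\qquad \phi_k=z_k-\lambda^{-1}E(z_k-\phi_{k-1}). \tag{4.3}$$

*Here $z_k$ is any point at which the gap $\mathcal G_k$ of $(\Psi_k,\mathcal K')$ satisfies*

$$\mathcal G_k(z_k)\le\mathcal G_k(z_0)/(1368\,\kappa^2). \tag{4.4}$$

*Then the gap $\mathcal G$ of $(\Psi,\mathcal K)$ satisfies $\mathcal G(\bar z)\le\mathcal G(z_0)/17$, where $\bar z=T^{-1}\sum_{k=1}^Tz_k$.*

*Proof.* Put $G_0=\mathcal G(z_0)$. Expanding the definitions and using $\langle Ez,z\rangle=0$ gives

$$\mathcal G(z,w)=\mathcal G_k(z,w)+\langle(\lambda-E)(\phi_{k-1}-z),z-w\rangle+\tfrac\lambda2\|z-w\|^2. \tag{4.5}$$

The function $\mathcal G_k(z_k,\cdot)$ is $(\lambda+\mu)$-strongly concave, vanishes at $z_k$, and is at most $\mathcal G_k(z_k)$. Evaluating it at $z_k+(w-z_k)/(1+\kappa)$ yields

$$\mathcal G_k(z_k,w)\le(1+\kappa)\,\mathcal G_k(z_k)-\tfrac\lambda2\|z_k-w\|^2 .$$

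With (4.5) and Lemma 4.1, we obtain

$$\mathcal G(z_k,w)\le(1+\kappa)\,\mathcal G_k(z_k)+\tfrac\lambda2\big(\|\phi_{k-1}-w\|^2-\|\phi_k-w\|^2\big). \tag{4.6}$$

We claim that $(1+\kappa)\mathcal G_k(z_k)\le G_0/36$ for all $k\le T$. Suppose this holds for the indices smaller than $k$, and sum (4.6) over them with $w=z^*$. The left sides are nonnegative by Lemma 2.1, and $k-1\le108\kappa$. Hence

$$\|\phi_{k-1}-z^*\|^2\le\|z_0-z^*\|^2+\frac{(k-1)G_0}{18\lambda}\le\frac{8G_0}\mu ,$$

and so $\|\phi_{k-1}-z_0\|^2\le18G_0/\mu$. Now take $z=z_0$ in (4.5) and maximize $\mathcal G_k(z_0,w)$ over $w$. Since $\|\lambda-E\|^2\le2\lambda^2$ by skew-symmetry,

$$\mathcal G_k(z_0)\le G_0+\lambda\|\phi_{k-1}-z_0\|^2\le19\kappa G_0 .$$

The claim follows from (4.4), because $1+\kappa\le2\kappa$ and $1368=38\cdot36$.

Averaging (4.6) now gives, for all $w$,

$$\mathcal G(\bar z,w)\le\frac{G_0}{36}+\frac\mu{216}\|z_0-w\|^2 .$$

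Take $w=w_{\bar z}$ and put $\bar G=\mathcal G(\bar z)$. Lemma 2.1 and the triangle inequality through $z^*$ and $\bar z$ give

$$\|z_0-w\|^2\le\tfrac2\mu\Big(\sqrt{G_0}+2\sqrt{\bar G}\Big)^2\le\tfrac6\mu(G_0+2\bar G).$$

Thus $\bar G\le(G_0+\bar G)/18$, which is the assertion. ∎

Since $\mathcal K_{\ell'}$ acts only on $Z_{\ell'}$, the other components of each subproblem can be eliminated cell by cell. We define the *marginal* of a function $\Psi$ on $Z_\ell$ by

$$\check\Psi(z')=\min\{\Psi(z):\ \Pi_{\ell'}z=z'\},\qquad z'\in Z_{\ell'},$$

and call the minimizer the *lift* of $z'\in\operatorname{dom}\check\Psi$.

**Lemma 4.5.** *Let $\Psi$ be separable on $Z_\ell$ and $\lambda$-strongly convex, with at most $m$ pieces per coordinate. Then $\check\Psi$ is separable and $\lambda$-strongly convex, with $O(m)$ pieces per coordinate. Computing $\check\Psi$ or a lift takes $O(m\dim Z_\ell)$ operations. The gap $\mathcal G'$ of $(\Psi,\mathcal K_{\ell'})$ and the gap $\check{\mathcal G}$ of $(\check\Psi,\mathcal K_{\ell'})$ satisfy*

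$$\check{\mathcal G}(\Pi_{\ell'}z)\le\mathcal G'(z),$$

*with equality if $z$ is a lift.*

*Proof.* The marginal is closed by coercivity, and its conjugate is the restriction of $\Psi^*$ to $Z_{\ell'}$. With (2.3), this proves the statement about the gaps. If $\ell'<0$, the lift is the minimizer of $\Psi$, which is found coordinate by coordinate.

Otherwise, each basis vector of $Z_{\ell'}$ is a combination of at most $c_2^r$ basis vectors of $Z_\ell$, with coefficients $a_i$ such that $\sum_ia_i^2=1$. These groups partition the basis. The corresponding term $\check\psi$ of the marginal satisfies

$$\check\psi^*(s)=\sum_i\psi_i^*(a_is).$$

This is a PLQ function with $O(m)$ pieces and a $\lambda^{-1}$-Lipschitz derivative, so $\check\psi$ has the stated properties. To lift a coordinate $t$, choose $s\in\partial\check\psi(t)$ and set $t_i=(\psi_i^*)'(a_is)$. Then $\sum_ia_it_i=t$ and $\sum_i\psi_i(t_i)=st-\check\psi^*(s)=\check\psi(t)$. ∎

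Taking marginals does not yet save work, because the number of pieces per coordinate grows as the cells are merged. The next lemma replaces each function by one with few pieces.

**Lemma 4.6.** *Let $\psi$ be PLQ and $\mu$-strongly convex. Let $t_0\in\operatorname{dom}\psi$, $s_0\in\mathbb R$ and $\Delta,\eta>0$. Put $g_0=\psi(t_0)+\psi^*(s_0)-s_0t_0$, and let $m\ge1$ be an integer with $2^m\eta\ge2g_0+\Delta^2/\mu$. There is a $\mu$-strongly convex PLQ function $\widetilde\psi$ with at most $2m+2$ pieces such that*

1. $\widetilde\psi(t_0)\le\psi(t_0)$;
2. $\psi^*(s)\le\widetilde\psi^*(s)$ *whenever* $|s-s_0|\le\Delta$;
3. $2\psi\big(\frac{t_0+t}2\big)\le\psi(t_0)+\widetilde\psi(t)+\eta$ *for all* $t$.

*If $\psi$ has $m'$ pieces, then $\widetilde\psi$ is computed in $O((m+m')^2)$ operations.*

*Proof.* After a translation we may assume that $t_0=0$ and $\psi(0)=0$. Then $\psi^*\ge0$ and $g_0=\psi^*(s_0)$. Since $(\psi^*)'$ is $\mu^{-1}$-Lipschitz, we have $|(\psi^*)'(s_0)|^2\le2g_0/\mu$, and therefore

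$$\psi^*(s_0\pm\Delta)\le2g_0+\Delta^2/\mu\le2^m\eta. \tag{4.7}$$

If $\operatorname{dom}\psi=\{0\}$, take $\widetilde\psi=\psi$. Otherwise, consider the convex function $\chi(t)=\psi(t)-\mu t^2/2$. For $k=0,\dots,m$, let $s_k^-$ and $s_k^+$ be the endpoints of the nonempty closed interval $\{s:\chi^*(s)\le2^k\eta\}$. For each finite endpoint, the line $t\mapsto s_k^\pm t-2^k\eta$ lies below $\chi$. Let $\widetilde\chi$ be the maximum of these lines.

Let $I\subset\operatorname{dom}\psi$ be the smallest interval containing $0$ and the two points $(\psi^*)'(s_0\pm\Delta)$. Define

$$\widetilde\psi(t)=\widetilde\chi(t)+\mu t^2/2\ \text{ for }t\in I,\qquad \widetilde\psi(t)=+\infty\ \text{ for }t\notin I .$$

Each endpoint is found by scanning the pieces of $\chi^*$, which gives the operation count. We have $\widetilde\psi\le\psi$ on $I$. This proves property 1. It also proves property 2, because for $|s-s_0|\le\Delta$ the supremum defining $\psi^*(s)$ is attained in $I$.

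Property 3 is trivial outside $I$, and it holds at $t=0$ because $\widetilde\chi(0)=-\eta$. By symmetry, it remains to treat $t\in I$ with $t>0$. In this case all $s_k^+$ are finite. Choose $s\in\partial\chi(t/2)$ and put

$$e=\chi^*(s)=st/2-\chi(t/2)\ge0,\qquad s'=s+\mu t/2 .$$

Then $\psi^*(s')=e+\mu t^2/8$, and $0<(\psi^*)'(s')=t/2<(\psi^*)'(s_0+\Delta)$. Thus $s'<s_0+\Delta$, and $\psi^*$ increases between these two points. By (4.7), $e\le2^m\eta$.

Let $k\ge0$ be the smallest integer with $e\le2^k\eta$. Then $k\le m$, $s\le s_k^+$ and $2^k\eta\le2e+\eta$. Hence

$$\widetilde\chi(t)\ge st-2e-\eta=2\chi(t/2)-\eta .$$

Adding the inequality $\mu t^2/2\ge\mu(t/2)^2$ gives property 3. ∎

Solving the compressed problem and taking half a step reduces the gap of the original problem.

**Lemma 4.7.** *Let $\Psi$ be separable and $\mu$-strongly convex on $Z_\ell$, and put $N=\dim Z_\ell$. Let $\mathcal G$ be the gap of $(\Psi,\mathcal K_\ell)$, and let $G=\mathcal G(z_0)\in(0,\infty)$. Obtain $\widetilde\Psi$ by applying Lemma 4.6 to each term of $\Psi$, where $t_0$ and $s_0$ are the corresponding coordinates of $z_0$ and $-\mathcal K_\ell z_0$, and*

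$$\eta=\frac G{4N},\qquad \Delta=c_1\sqrt{8G/\mu},\qquad m=\big\lceil\log_2\big(8N(1+4c_1^2/\mu^2)\big)\big\rceil. \tag{4.8}$$

*If the gap $\widetilde{\mathcal G}$ of $(\widetilde\Psi,\mathcal K_\ell)$ satisfies $\widetilde{\mathcal G}(\bar z)\le\widetilde{\mathcal G}(z_0)/9$, then $\mathcal G\big(\frac{z_0+\bar z}2\big)\le\frac34G$.*

*Proof.* The numbers $g_0$ of the individual coordinates are nonnegative. Their sum is $G$, because $\langle\mathcal K_\ell z_0,z_0\rangle=0$. So the choice of $m$ is admissible in Lemma 4.6. Properties 1 and 3 give, for every $w$,

$$\widetilde{\mathcal G}(z_0,w)\le2\,\mathcal G\big(z_0,\tfrac{z_0+w}2\big)+N\eta\le\tfrac94G .$$

Thus $\widetilde{\mathcal G}(z_0)\le9G/4$ and $\widetilde{\mathcal G}(\bar z)\le G/4$. Lemma 2.1, applied to $\widetilde\Psi$, gives $\|\bar z-z_0\|\le\sqrt{8G/\mu}$. Every coordinate of $\mathcal K_\ell(\bar z-z_0)$ is therefore at most $\Delta$ in absolute value.

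Put $z=(z_0+\bar z)/2$. Property 3 gives

$$2\Psi(z)\le\Psi(z_0)+\widetilde\Psi(\bar z)+G/4 ,$$

while convexity and property 2 give

$$2\Psi^*(-\mathcal K_\ell z)\le\Psi^*(-\mathcal K_\ell z_0)+\widetilde\Psi^*(-\mathcal K_\ell\bar z).$$

Their sum is $2\mathcal G(z)\le G+\widetilde{\mathcal G}(\bar z)+G/4\le3G/2$. ∎

Note that $m$ does not depend on $G$, so the compressed functions do not grow as the iteration converges. We can now state the method. Put

$$\mu_L=\min\{\sqrt\beta,\delta_L\},\qquad \mu_\ell=\delta_\ell\ \ (\ell<L),\qquad \kappa_\ell=\lambda_\ell/\mu_\ell\ge1 .$$

**Algorithm 2.** $\mathrm{Reduce}(\ell,\Psi,z_0)$, for $\Psi$ separable and $\mu_\ell$-strongly convex on $Z_\ell$, and $z_0\in\operatorname{dom}\Psi$.

1. If $\ell<0$, or if the gap of $(\Psi,\mathcal K_\ell)$ vanishes at $z_0$, return $z_0$.
2. Build $\widetilde\Psi$ as in Lemma 4.7, with $\mu=\mu_\ell$. Set $\phi_0=z_0$.
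3. For $k=1,\dots,T=\lceil108\kappa_\ell\rceil$:
   * form $\Psi_k$ from $\widetilde\Psi$ by (4.3), with $E=E_\ell$ and $\lambda=\lambda_\ell$, and compute its marginal $\check\Psi_k$;
   * starting from $\Pi_{\ell'}z_0$, iterate $\mathrm{Reduce}(\ell',\check\Psi_k,\cdot)$ exactly $\lceil\log_{4/3}(1368\kappa_\ell^2)\rceil$ times;
   * let $z_k$ be the lift of the result, and compute $\phi_k$ by (4.3).
4. Return $(z_0+\bar z)/2$, where $\bar z$ is the mean of $z_1,\dots,z_T$.

**Theorem 4.8.** *Under Assumptions 1 and 2, the output $z$ of $\mathrm{Reduce}(\ell,\Psi,z_0)$ satisfies $\mathcal G(z)\le\frac34\mathcal G(z_0)$, where $\mathcal G$ is the gap of $(\Psi,\mathcal K_\ell)$.*

*Proof.* We use induction on $\ell$. For $\ell<0$ the gap is zero. For $\ell\ge0$, Lemma 4.5 shows that $\check\Psi_k$ is separable and strongly convex with modulus $\lambda_\ell=\mu_{\ell'}$. Its domain contains $\Pi_{\ell'}z_0$ by property 1 of Lemma 4.6. Hence the inner calls are admissible. By the induction hypothesis and Lemma 4.5,

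$$\mathcal G_k(z_k)=\check{\mathcal G}_k(\Pi_{\ell'}z_k)\le\frac{\check{\mathcal G}_k(\Pi_{\ell'}z_0)}{1368\kappa_\ell^2}\le\frac{\mathcal G_k(z_0)}{1368\kappa_\ell^2}.$$

Lemma 4.4 now gives $\widetilde{\mathcal G}(\bar z)\le\widetilde{\mathcal G}(z_0)/17$, and Lemma 4.7 completes the induction. ∎

### 4.3. Complexity analysis in the pointwise case

**Theorem 4.9.** *Consider the pointwise case under Assumptions 1 and 2, with $p<d$. Let $0<\varepsilon\le\frac12$ and $\bar\kappa=1+h^p/\sqrt\beta$. For a suitable $r$ depending only on $p$ and $d$, repeated use of Algorithm 2 computes an admissible $u\in U_L$ with $\widehat J(u)-\widehat J(\widehat u)\le\varepsilon\widehat J(0)$, using the work*

$$W\lesssim\bar\kappa\log(2\bar\kappa)\;n\Big(h^{-d\gamma}+h^{-d}\log^2\frac{2n}{h\beta}\Big)\log\frac1\varepsilon .$$

*The hidden constant depends only on $c_1,c_2,p,d,\gamma$ and $m_0$.*

*Proof.* Start from $z_0=0$ and iterate $\mathrm{Reduce}(L,\widehat\Psi,\cdot)$ exactly $\lceil\log_{4/3}\varepsilon^{-1}\rceil$ times. The accuracy follows from Theorem 4.8 and (2.4).

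A call on level $\ell$ makes at most $C_0\kappa_\ell\log(2\kappa_\ell)$ calls on level $\ell'$, where $C_0$ is an absolute constant. For $\ell<L$ we have $\kappa_\ell=2^{pr}$. Since $p<d$, we can fix $r$ so that

$$C_0\,2^{pr}\log(2^{pr+1})\le\tfrac12\,2^{dr}. \tag{4.9}$$

Let $m$ be the largest value in (4.8) over all levels, so that $m\lesssim\log(2n/(h\beta))$. Every function passed to an inner call is the marginal of a compressed function plus a separable quadratic. It therefore has $O(m)$ pieces per coordinate, whatever the depth of the recursion. By Lemmas 4.5 and 4.6, the work of a call on level $\ell$, apart from its inner calls, is $O(\kappa_\ell w_\ell)$, where

$$w_\ell=n\big(2^{d\gamma\ell}+m^22^{d\ell}\big),\qquad w_{\ell'}\le2^{-dr}w_\ell .$$

Let $W_\ell$ be the largest total work of such a call, with $W_\ell=0$ for $\ell<0$. By (4.9),

$$\frac{W_\ell}{w_\ell}\le C+\frac12\,\frac{W_{\ell'}}{w_{\ell'}}\qquad(0\le\ell<L),$$

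and hence $W_\ell\le2Cw_\ell$. On the finest level $\kappa_L\lesssim\bar\kappa$, which gives $W_L\lesssim\bar\kappa\log(2\bar\kappa)\,w_L$. ∎

Finally, we balance the quadrature, finite element and optimization errors.

**Corollary 4.10.** *Consider the diffusion problem of Section 3, with $\operatorname{dom}\rho$ bounded and with the analytic dependence of Section 3.2. For every $\beta\in[0,1]$ and $tol\in(0,\frac12]$, an admissible control $u$ with $J(u)-\min J\le tol$ can be computed with the work*

$$W\lesssim\big(\log tol^{-1}\big)^{M+3}\,tol^{-d\gamma/2}.$$

*The hidden constant is independent of $\beta$. If $\gamma>1$, the exponent $M+3$ can be replaced by $M+1$.*

*Proof.* Use piecewise constant spaces, so that $p=1<d$, and apply Theorem 4.9 with the regularization parameter $\max\{\beta,h^2\}$. Then $\bar\kappa\le2$ and $\widehat J(0)\lesssim1$. A minimizer $u^*$ of $J$ exists by weak compactness, and the output satisfies $\widehat J(u)\le\widehat J(\Pi_Lu^*)+\varepsilon\widehat J(0)$.Lemma 3.2, applied to $u$ and to $\Pi_Lu^*$, and Lemma 3.1 give

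$$J(u)-J(u^*)\lesssim\varepsilon+h^2+\theta(n).$$

By (3.3), it suffices to take $\varepsilon\sim tol$, $h\sim tol^{1/2}$ and $n\sim(\log tol^{-1})^M$. ∎

Table 1 compares this result with the standard bounds for methods applied to the same discretization.

| Method | Work |
|---|---|
| Proximal stochastic gradient | $tol^{-d/2-2}$ |
| Proximal SAGA [9] | $tol^{-d/2-1}$ |
| Accelerated methods [1, 4, 24] | $tol^{-d/2-1/2}$ |
| Algorithm 2 | $tol^{-d/2}$ |
| One evaluation of $\widehat J$ | $tol^{-d/2}$ |

*Table 1. Work to reach $J(u)-\min J\le tol$ for the box-constrained problem with $\beta=0$ and $\gamma=1$, omitting logarithmic factors.*

**Remark 4.11 (State constraints and nonsmooth tracking).** The proof of Theorem 4.9 allows $f$ and $\rho$ to vary between the cells of the finest mesh. If $f'$ is $\Lambda$-Lipschitz with $\Lambda\ge1$, dividing the objective by $\Lambda$ replaces $\beta$ by $\beta/\Lambda$. The theorem thus covers Moreau–Yosida penalties for state constraints imposed at every quadrature node.

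It also applies when $f$ is a Lipschitz PLQ function, as in $L^1$ tracking, and the controls are bounded. Replace $f$ by its Moreau envelope with parameter $h^p$, and $\beta$ by $\max\{\beta,h^p\}$. This changes the objective by $O(h^p)$ and gives $\bar\kappa\le2$.

## 5. Conclusions

We have shown that a convex OCP under uncertainty can be solved with essentially the work of one sweep over the quadrature nodes, uniformly in the regularization parameter down to the level of the discretization error. The only property of the PDE that the methods use is the convergence of its discretizations in operator norm. For this reason, partial observation, localized control and inequality constraints do not require a separate preconditioner.

The results have three main limitations. First, the state equation must be linear and the quadrature weights positive. Second, the constants in Algorithm 2 are large, so Theorem 4.9 is an asymptotic statement. Algorithm 1 has moderate constants, but we report no numerical experiments for either method. Third, Lemma 4.6 is univariate, which restricts the constrained theory to piecewise constant spaces. This suffices for Corollary 4.10. It remains open whether constrained problems with piecewise linear controls can be solved in nearly linear time throughout the range $h^4\le\beta\le h^2$.
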